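\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,enumitem}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\pG}{\mathbf G}
\newcommand{\px}{\mathbf x}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\IN}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\hG}{\hat G_n}
\newcommand{\ltg}{{L^2(\gamma)}}

\title{Concentration of Least-Squares Neural Operators:\\
A Short Proof Without Slicing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reinhardt, Wang and Zech proved a concentration inequality for the $L^2$-error
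of least-squares estimators of a non-linear map between Hilbert spaces, observed
in white or sub-Gaussian noise. We give a short, self-contained proof. The
regression class is covered greedily, outwards from a reference operator, and
each centre enters a union bound with a weight determined by its position in the
list. The resulting chain localizes by itself, so the class never has to be
sliced into shells. The only probabilistic tools are Markov's inequality and the
union bound. The constants are explicit, and the approximation error may be
measured in $L^2$ instead of the uniform norm. We also give a short proof of the
main application, the algebraic rate for learning holomorphic operators with
ReLU FrameNets.
\end{abstract}

\tableofcontents

\section{Introduction}
Operator learning asks for a map $G_0:\X\to\Y$ between infinite-dimensional
spaces, such as the solution map of a partial differential equation, given noisy
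evaluations $y_i=G_0(x_i)+\sigma\eps_i$ at $n$ random inputs $x_i\sim\gamma$.
The usual estimator is an empirical risk minimizer (ERM) $\hG$ for the squared
loss over a class $\pG$ of operators, for instance neural networks.

Reinhardt, Wang and Zech \cite{RWZ} developed a convergence theory for this
estimator. Their main statistical result \cite[Theorem~2.6]{RWZ} bounds the
tails of $\|\hG-G_0\|_\ltg$ in terms of the approximation error and the metric
entropy of $\pG$. The class need not be convex, it need not contain $G_0$, and
the noise need not take values in $\Y$. Our purpose is to prove this theorem
more simply, under the same hypotheses.

\subsection{Outline and Contributions}
In rough terms, the result reads as follows.

\begin{theorem}[Informal]
Let $\delta_n$ be the critical radius of the local entropy integral of $\pG$,
let $\tilde\delta_n$ be that of its uniform entropy, and let $F_\infty$ bound
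$G-G_0$ uniformly. If $R$ exceeds a universal multiple of
$\delta_n+\tilde\delta_n+(\sigma+F_\infty)/\sqrt n$ plus the approximation
error, then
\[
 \IP\big(\|\hG-G_0\|_\ltg\ge R\big)\le
 2\exp\Big(-\frac{nR^2}{C^2(\sigma^2+F_\infty^2)}\Big).
\]
\end{theorem}

The precise statement is Theorem~\ref{th:main} in Section~\ref{sec:reg}. The
proof in \cite{RWZ} slices $\pG$ into shells of the empirical norm and applies
Dirksen's generic chaining tail bound \cite{Dirksen} on each shell. It then
slices $\pG$ again, into $L^2(\gamma)$-shells, and combines a net of each shell
with Bernstein's inequality.

We use neither slicing argument and neither inequality. Cover $\pG$ by balls of
a given radius, always taking as the next centre an uncovered point
\emph{closest to the reference operator $G^*$}. The first $m$ centres then form
a packing of the ball about $G^*$ that passes through the $m$-th centre. Hence
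$\log m$ is bounded by the \emph{local} entropy at that distance, and a union
bound with weights $m^{-4}$ controls all distances at once
(Lemma~\ref{lem:chain}). This is essentially the textbook proof of Dudley's
bound with the nets listed in a particular order. To pass to $L^2(\gamma)$ we
need only one net and the convexity of the exponential function on $[0,1]$. The
whole proof is in Appendices~\ref{app:prob}, \ref{app:fixed} and
\ref{app:random}, and it quotes no external result.

Section~\ref{sec:FN} reproves the main application \cite[Theorem~3.15]{RWZ}.
There, Parseval's identity on one complex polydisc replaces the summability
theory for Legendre coefficients that \cite{RWZ} imports from \cite{HSZ,Zech}.
One explicit index set serves for both the mean-square and the uniform error.
Section~\ref{sec:darcy} records the consequence for Darcy flow. We do not
revisit the variants for divergent entropy integrals or RePU activations
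\cite[Theorems~2.10 and 3.16]{RWZ}.

\subsection{Existing Results}
\paragraph*{M-Estimation in Nonparametric Regression}
The use of local entropy integrals together with slicing is classical
\cite{BM,vdG}, and we keep the ``basic inequality'' from that theory. Slicing
can be avoided by rescaling when the class is star-shaped
\cite[Chapter~13]{Wainwright}, which is not assumed here. Offset complexities
\cite{LRS} also localize automatically; there, non-convex classes are treated
with a two-step estimator. Arguments with a single net \cite{SH} bound the
discretization error through the norm of the noise, which is infinite for white
noise in infinite dimensions.

\paragraph*{Chaining with Weights}
The entropy integral is due to Dudley \cite{Dudley}. Closest to
Lemma~\ref{lem:chain} are the bounds of Audibert and Bousquet \cite{AB} and
Maurer \cite{Maurer}, in which weighted union bounds along a chain give
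estimates that depend on the individual point. See \cite{CR,Xu} for later
versions; the one in \cite{Xu} is localized to the variance at the point.
Charging a hypothesis the logarithm of its rank in an ordering is the idea of
``luckiness'' \cite{SBWA}. What we add is the ordering of the nets by distance
from $G^*$, which turns such weights into the local entropy integral.
Lemmas~\ref{lem:tail} and \ref{lem:norm} are standard Chernoff bounds,
cf.~\cite{Hoeffding}.

\paragraph*{Approximation and Statistical Theory for Neural Operators}
FrameNet and its approximation rates come from \cite{HSZ}. We take from
\cite{BCM,BCDM} the idea of bounding weighted $\ell^2$-sums of polynomial
coefficients through derivatives. Our networks combine the sawtooth construction
\cite{Yarotsky}, its wide and bounded-weight forms \cite{LSYZ,SH}, and the
factorization of polynomials by their roots \cite{DW}. The entropy bound follows
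the argument of \cite[Lemma~5]{SH}. The results of \cite{RWZ} are surveyed in
\cite{BFN}. Minimax lower bounds are proved in \cite{HWZ} for a somewhat larger
holomorphy class, which our polydisc argument does not cover.

\subsection{Notation}
We write $N(T,d,\rho)$ for the least number of open $d$-balls of radius $\rho$
that cover $T$, and $H=\log N$. Centres may lie outside $T$. This can only lower
$N$, so Section~\ref{sec:reg} also holds if centres are required to lie in $T$.
For $F:\X\to\Y$ put
\[
 \|F\|_n^2=\frac1n\sum_{i=1}^n\|F(x_i)\|_\Y^2,\qquad
 \|F\|_\ltg^2=\int\|F\|_\Y^2\,d\gamma,\qquad
 \|F\|_\infty=\sup_{x\in\supp\gamma}\|F(x)\|_\Y .
\]
Constants hidden in $\lesssim$ do not depend on the sample size, the network
size or the covering radius. Results of \cite{RWZ} are numbered as in its arXiv
version of December 2024.

\section{Regression in Hilbert Spaces}\label{sec:reg}
\subsection{Problem Formulation}
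Let $\X,\Y$ be separable real Hilbert spaces, $G_0:\X\to\Y$ measurable and
$\sigma>0$. The data are
\[
 y_i=G_0(x_i)+\sigma\eps_i,\qquad i=1,\dots,n.
\]
The design $\px=(x_1,\dots,x_n)$ is either fixed, in which case we write
$\IP^\px$, or i.i.d.\ with law $\gamma$. The $\eps_i$ are independent of each
other and of $\px$, and follow one of two models.

\paragraph*{White Noise Model}
Each $(\langle\eps_i,y\rangle)_{y\in\Y}$ is a centred Gaussian process with
covariance $\langle y,y'\rangle_\Y$.

\paragraph*{Sub-Gaussian Noise Model}
Each $\eps_i$ is a centred random element of $\Y$ with
$\IP(\|\eps_i\|_\Y\ge s)\le2e^{-s^2/2}$ for all $s\ge0$.

\medskip
Given a class $\pG$ of measurable maps $\X\to\Y$, an ERM is a minimizer
$\hG\in\pG$ of
\[
 I_n(G)=\frac1n\sum_{i=1}^n\Big(\|G(x_i)\|_\Y^2-2\langle y_i,G(x_i)\rangle\Big).
\]
With $Z(G)=n^{-1/2}\sum_i\langle\eps_i,G(x_i)\rangle$ we have
\begin{equation}\label{eq:risk}
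 I_n(G)=\|G-G_0\|_n^2-\|G_0\|_n^2-\frac{2\sigma}{\sqrt n}Z(G).
\end{equation}
For sub-Gaussian noise, $Z$ is continuous on $(\pG,\|\cdot\|_n)$. For white
noise, the estimator is defined through the continuous version of $Z$, as in
\cite{RWZ}. Appendix~\ref{app:exist} shows that this version exists under the
hypotheses below.

\subsection{Main Results}
Fix $G^*\in\pG$ and set
\[
 \pG_n^*(\delta)=\{G\in\pG:\|G-G^*\|_n\le\delta\},\qquad
 J(\delta)=\int_0^\delta\sqrt{H(\pG_n^*(\delta),\|\cdot\|_n,\rho)}\,d\rho .
\]
The entropy hypothesis asks for $\Psi_n:(0,\infty)\to[0,\infty)$ such that
\begin{equation}\label{eq:Psi}
 J\le\Psi_n\qquad\text{and}\qquad
 \delta\mapsto\Psi_n(\delta)/\delta^2\ \text{ is non-increasing}.
\end{equation}

\begin{theorem}[Fixed Design]\label{th:fixed}
Fix $\px$. Let $\pG$ be compact for a norm that dominates a positive multiple of
$\|\cdot\|_n$, and let \eqref{eq:Psi} hold. Put $C_0=1500$. In either noise
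model:
\begin{enumerate}[label=(\roman*)]
\item A measurable ERM exists.
\item If $\delta_n>0$ satisfies $\sqrt n\,\delta_n^2\ge C_0\sigma\Psi_n(\delta_n)$,
then for every measurable ERM and every
$R\ge\max\{\delta_n,\,C_0\sigma/\sqrt n,\,\sqrt2\|G^*-G_0\|_n\}$,
\[
 \IP^\px\big(\|\hG-G_0\|_n\ge R\big)\le\exp\Big(-\frac{nR^2}{C_0^2\sigma^2}\Big).
\]
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~2.5]{RWZ}, with $C_{\rm Ch}=C_0/4$. For random
design we work under \cite[Assumption~1]{RWZ}.

\begin{assumption}\label{as:class}
The $x_i$ are i.i.d.\ with law $\gamma$, $\|G_0\|_\infty<\infty$, and $\pG$ is
compact for $\|\cdot\|_\infty$. One deterministic function $\Psi_n$ satisfies
\eqref{eq:Psi} for $\gamma^n$-almost every $\px$.
\end{assumption}

Let $F_\infty>0$ be any upper bound for $\sup_{G\in\pG}\|G-G_0\|_\infty$.

\begin{theorem}[$L^2(\gamma)$-Concentration]\label{th:main}
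Let Assumption~\ref{as:class} hold, put $C=3000$, and let
$\delta_n,\tilde\delta_n>0$ satisfy
\begin{equation}\label{eq:radii}
 \sqrt n\,\delta_n^2\ge C\sigma\Psi_n(\delta_n),\qquad
 n\tilde\delta_n^2\ge F_\infty^2H(\pG,\|\cdot\|_\infty,\tilde\delta_n).
\end{equation}
In either noise model, for every measurable ERM and every
\[
 R\ge R_0:=\max\Big\{C\delta_n,\ C\tilde\delta_n,\
 C\,\frac{\sigma+F_\infty}{\sqrt n},\ \sqrt8\,\|G^*-G_0\|_\ltg\Big\},
\]
we have
\[
 \IP\big(\|\hG-G_0\|_\ltg\ge R\big)\le
 2\exp\Big(-\frac{nR^2}{C^2(\sigma^2+F_\infty^2)}\Big).
\]
\end{theorem}

This implies \cite[Theorem~2.6]{RWZ}, which has the same conclusion but requires
$R\ge C\|G^*-G_0\|_\infty$ and an extra factor $C$ in the second part of
\eqref{eq:radii}. Since our approximation term is already in $L^2(\gamma)$,
integrating the tail gives the mean squared error directly.

\begin{corollary}[Mean Squared Error]\label{cor:mse}
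In the setting of Theorem~\ref{th:main},
\[
 \IE\|\hG-G_0\|_\ltg^2\le
 C^2\Big(\delta_n^2+\tilde\delta_n^2+4\,\frac{\sigma^2+F_\infty^2}{n}\Big)
 +8\|G^*-G_0\|_\ltg^2 .
\]
\end{corollary}

If $\Psi_n$ serves for all $G^*\in\pG$, taking the infimum over $G^*$ gives
\cite[Corollary~2.7]{RWZ}.

\section{Learning Holomorphic Operators with FrameNet}\label{sec:FN}
\subsection{Representation Systems and FrameNet}
Fix frames $(\psi_j)$ of $\X$ and $(\eta_j)$ of $\Y$, with canonical duals
$(\tilde\psi_j)$ and $(\tilde\eta_j)$. We only use that
$c\mapsto\sum_jc_j\psi_j$ is bounded on $\ell^2$, that
$a=\sum_j\langle a,\tilde\psi_j\rangle\psi_j$ for all $a\in\X$, and the same two
facts in $\Y$. Let $\theta_1\ge\theta_2\ge\dots>0$ satisfy
$\sum_j\theta_j^p<\infty$ for all $p>1$. Fix $r>1$ and $R>0$, put
$U=[-1,1]^\IN$, and define
\[
 \Phi(y)=R\sum_j\theta_j^ry_j\psi_j,\qquad
 \mathcal E(a)=\Big(\frac{\langle a,\tilde\psi_j\rangle}{R\theta_j^r}\Big)_{j},\qquad
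 \mathcal D(c)=\sum_jc_j\eta_j .
\]
On the cube $C_R^r=\mathcal E^{-1}(U)$ we have $\Phi\circ\mathcal E=\mathrm{id}$.
If $(\psi_j)$ is a Riesz basis, then also $\mathcal E\circ\Phi=\mathrm{id}$ on
$U$. Let $\pi$ be the uniform product probability measure on $U$.

A ReLU network alternates affine maps with the componentwise map
$x\mapsto x_+=\max\{x,0\}$. Its \emph{depth} is the number of hidden layers, its
\emph{width} is the largest dimension of a layer (input and output included),
and its \emph{size} is the number of nonzero weights and biases. A network acts
on sequences by reading their first entries and padding its output with zeros.

Given constants $C_L,C_p,C_s,M,B\ge1$, the class $\pG^{\rm full}(N)$ consists of
the operators $\mathcal D\circ g\circ\mathcal E$, where $g$ is a ReLU network
with parameters in $[-M,M]$ and
\[
 \mathrm{depth}(g)\le\max\{1,\lceil C_L\log N\rceil\},\qquad
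 \mathrm{width}(g)\le\lceil C_pN\rceil,\qquad \sup_U\|g\|_{\ell^2}\le B .
\]
The sparse class $\pG^{\rm sp}(N)$ also requires
$\mathrm{size}(g)\le\lceil C_sN\rceil$.

\subsection{Approximation of Holomorphic Operators}
The following is \cite[Assumption~2]{RWZ}.

\begin{assumption}\label{as:hol}
We have $\supp\gamma\subseteq C_R^r$. The operator $G_0$ extends holomorphically
to an open set $O\supseteq\Phi(U)$ in the complexification of $\X$. For some
$t>0$ and $C_{G_0}<\infty$,
\[
 \sum_j\theta_j^{-2t}|\langle G_0(a),\tilde\eta_j\rangle|^2\le C_{G_0}^2
 \qquad\text{for all }a\in O.
\]
\end{assumption}

Put
\[
 \kappa=\begin{cases}
 2\min\{r-\frac12,t\}&\text{if $(\psi_j)$ is a Riesz basis and }\gamma=\Phi_\#\pi,\\
 2\min\{r-1,t\}&\text{otherwise.}\end{cases}
\]

\begin{proposition}\label{prop:approx}
Let Assumption~\ref{as:hol} hold and let $\tau>0$. There are
$C_L,C_p,C_s,M,B\ge1$ such that
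$\inf_{G\in\pG^{\rm sp}(N)}\|G-G_0\|_\ltg^2\lesssim N^{-\kappa+\tau}$ for all
$N\in\IN$.
\end{proposition}

\begin{lemma}\label{lem:entropy}
Let $(\pG,q)$ be $(\pG^{\rm sp}(N),1)$ or $(\pG^{\rm full}(N),2)$. Then $\pG$ is
compact for $\|\cdot\|_\infty$, and
$H(\pG,\|\cdot\|_\infty,\delta)\lesssim N^q\log^3(2N)\log(e+1/\delta)$ for all
$\delta>0$.
\end{lemma}

Both are proved in Appendix~\ref{app:FN}.

\subsection{Statistical Theory}
\begin{theorem}[{\cite[Theorem~3.15]{RWZ}}]\label{th:FN}
Let Assumption~\ref{as:hol} hold, let $\tau>0$, and take the constants of
Proposition~\ref{prop:approx}. Let $(\pG,q)$ be as in Lemma~\ref{lem:entropy},
with $N=\lceil n^{1/(\kappa+q)}\rceil$. In either noise model a measurable ERM
exists, and each one satisfies
\[
 \IE\|\hG-G_0\|_\ltg^2\lesssim n^{-\frac{\kappa}{\kappa+q}+\tau}.
\]
\end{theorem}

\begin{proof}
Write the entropy bound as $D\log(e+1/\delta)$, where
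$1\le D\lesssim N^q\log^3(2N)$. For $0<s\le1$ we have
$\log(e+1/(s\delta))\le\log(e+1/\delta)+\log(1/s)$. Hence \eqref{eq:Psi} holds
for every $G^*$ with $\Psi_n(\delta)=2\delta\sqrt{D\log(e+1/\delta)}$. We may
take $F_\infty=\|\mathcal D\|B+\|G_0\|_\infty$, which does not depend on $N$.
Then \eqref{eq:radii} holds when $\delta_n^2=\tilde\delta_n^2$ is a large
constant times $D\log(e+n)/n$. For every $N\le n$, Corollary~\ref{cor:mse} and
Proposition~\ref{prop:approx} therefore give
\begin{equation}\label{eq:tradeoff}
 \IE\|\hG-G_0\|_\ltg^2\lesssim N^{-\kappa+\tau}+\frac{N^q\log^4(2n)}{n}.
\end{equation}
Insert the stated $N$. Existence is shown in Appendix~\ref{app:exist}.
\end{proof}

\section{Application to Darcy Flow}\label{sec:darcy}
The step from Theorem~\ref{th:FN} to Darcy flow is the same as in
\cite{HSZ,RWZ}; we include it for completeness. On the torus $\mathbb T^d$,
$d\ge2$, let $\bar a$ and $f$ be smooth, with $f$ of mean zero. Let $G_0(a)$ be
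the mean-zero solution of $-\nabla\cdot((\bar a+a)\nabla u)=f$. Take
$\X=H^{r_0}$ with $r_0>d/2$ and $\Y=H^{t_0}$ with $t_0\in[0,1]$. Use their
orthonormal Fourier bases, with the weights
$\theta_{\mathbf j}=\max\{1,|\mathbf j|\}^{-d}$ in non-increasing order.

\begin{corollary}\label{cor:darcy}
Let $r=(\mathfrak s-r_0)/d>1$ and $\supp\gamma\subseteq C_R^r$, and suppose
$\bar a+a\ge a_{\min}>0$ for all $a\in C_R^r$. Then the conclusion of
Theorem~\ref{th:FN} holds with $\kappa$ computed from $r$ and
$t_*=(1+r_0-d/2-t_0)/d$.
\end{corollary}

For $\gamma=\Phi_\#\pi$, the choices $r_0=(\mathfrak s+t_0-1)/2$ and
$r_0\downarrow d/2$ give the two exponents of \cite[Theorem~4.2]{RWZ}. For
general $\gamma$, $t_0=0$ and $\mathfrak s>3d/2+1$, the choice
$r_0=(\mathfrak s-1-d/2)/2$ gives the exponent
$(2\mathfrak s+2-3d)/(2\mathfrak s+2-d)$ of \cite[Remark~4.3]{RWZ}, which is the
precise form of the informal Theorem~1.1 there.

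\section{Conclusions}
Listing the nets by distance from $G^*$ reduces the concentration theorem of
\cite{RWZ} to one union bound for the noise and one for the design. The noise
enters only through Lemma~\ref{lem:tail}, so both noise models are handled
together. For holomorphic operators, one weighted $\ell^2$-estimate supplies the
polynomial approximation behind both values of $\kappa$.

\begin{thebibliography}{99}\small
\bibitem{AliB} C.~D. Aliprantis and K.~C. Border. \emph{Infinite Dimensional
Analysis}, 3rd ed. Springer, 2006.
\bibitem{AB} J.-Y. Audibert and O.~Bousquet. Combining PAC-Bayesian and generic
chaining bounds. \emph{J. Mach. Learn. Res.} 8, 2007.
\bibitem{BCDM} M.~Bachmayr, A.~Cohen, R.~DeVore and G.~Migliorati. Sparse
polynomial approximation of parametric elliptic PDEs. Part II: lognormal
coefficients. \emph{ESAIM Math. Model. Numer. Anal.} 51, 2017.
\bibitem{BCM} M.~Bachmayr, A.~Cohen and G.~Migliorati. Sparse polynomial
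approximation of parametric elliptic PDEs. Part I: affine coefficients.
\emph{ESAIM Math. Model. Numer. Anal.} 51, 2017.
\bibitem{BM} L.~Birg\'e and P.~Massart. Rates of convergence for minimum
contrast estimators. \emph{Probab. Theory Related Fields} 97, 1993.
\bibitem{BFN} S.~Brugiapaglia, N.~R. Franco and N.~H. Nelsen. A short tour of
operator learning theory: Convergence rates, statistical limits, and open
questions. arXiv:2603.00819, 2026.
\bibitem{CR} Y.~Chu and M.~Raginsky. Majorizing measures, codes, and
information. \emph{IEEE ISIT}, 2023.
\bibitem{DW} J.~Daws and C.~Webster. Analysis of deep neural networks with
quasi-optimal polynomial approximation rates. Preprint, 2019.
\bibitem{Dirksen} S.~Dirksen. Tail bounds via generic chaining.
\emph{Electron. J. Probab.} 20, 2015.
\bibitem{Dudley} R.~M. Dudley. The sizes of compact subsets of Hilbert space and
continuity of Gaussian processes. \emph{J. Funct. Anal.} 1, 1967.
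\bibitem{vdG} S.~van de Geer. \emph{Empirical Processes in M-Estimation}.
Cambridge University Press, 2000.
\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential
Equations of Second Order}. Springer, 2001.
\bibitem{HSZ} L.~Herrmann, C.~Schwab and J.~Zech. Neural and spectral operator
surrogates: unified construction and expression rate bounds.
\emph{Adv. Comput. Math.} 50, 2024.
\bibitem{HWZ} L.~D. Hoang, S.~Wang and J.~Zech. Minimax operator learning for
holomorphic maps between Hilbert spaces. arXiv:2610.07295, 2026.
\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded
random variables. \emph{J. Amer. Statist. Assoc.} 58, 1963.
\bibitem{LRS} T.~Liang, A.~Rakhlin and K.~Sridharan. Learning with square loss:
Localization through offset Rademacher complexity. arXiv:1502.06134, 2015.
\bibitem{LSYZ} J.~Lu, Z.~Shen, H.~Yang and S.~Zhang. Deep network approximation
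for smooth functions. \emph{SIAM J. Math. Anal.} 53, 2021.
\bibitem{Maurer} A.~Maurer. Majorizing codes and measures. Preprint, 2010.
\bibitem{RWZ} N.~Reinhardt, S.~Wang and J.~Zech. Statistical learning theory for
neural operators. \emph{J. Mach. Learn. Res.} 27(102):1--82, 2026.
arXiv:2412.17582.
\bibitem{SH} J.~Schmidt-Hieber. Nonparametric regression using deep neural
networks with ReLU activation function. \emph{Ann. Statist.} 48, 2020.
\bibitem{SBWA} J.~Shawe-Taylor, P.~L. Bartlett, R.~C. Williamson and M.~Anthony.
Structural risk minimization over data-dependent hierarchies.
\emph{IEEE Trans. Inform. Theory} 44, 1998.
\bibitem{Wainwright} M.~J. Wainwright. \emph{High-Dimensional Statistics}.
Cambridge University Press, 2019.
\bibitem{Xu} Y.~Xu. Pointwise complexity for Gaussian fields: Upper envelopes,
algorithmic lower bounds, and separation. arXiv:2606.07931, 2026.
\bibitem{Yarotsky} D.~Yarotsky. Error bounds for approximations with deep ReLU
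networks. \emph{Neural Networks} 94, 2017.
\bibitem{Zech} J.~Zech. \emph{Sparse-Grid Approximation of High-Dimensional
Parametric PDEs}. PhD thesis, ETH Z\"urich, 2018.
\end{thebibliography}

\appendix
\section{Auxiliary Probabilistic Lemmas}\label{app:prob}
\begin{lemma}\label{lem:tail}
If $\rho,v>0$ and $\|G-G'\|_n\le\rho$, then
$\IP^\px\big(Z(G)-Z(G')>4\rho\sqrt v\big)\le e^{-v}$.
\end{lemma}

\begin{proof}
Let $X=\langle\eps_i,y\rangle$. We claim that $\IE e^X\le e^{4\|y\|^2}$. For
white noise this is clear. For sub-Gaussian noise, integrating the tail gives
$\IE X^{2p}\le2^{p+1}p!\,\|y\|^{2p}$. Since $\IE e^{-X}\ge1-\IE X=1$ and
$(2p)!\ge2^p(p!)^2$,
\[
 \IE e^X\le2\,\IE\cosh X-1\le1+4\sum_{p\ge1}\frac{\|y\|^{2p}}{p!}\le e^{4\|y\|^2}.
\]
By independence, $\IE^\px e^{\lambda(Z(G)-Z(G'))}\le e^{4\lambda^2\rho^2}$.
Apply Markov's inequality with $\lambda=\sqrt v/(2\rho)$.
\end{proof}

\begin{lemma}[Chaining with Ordered Nets]\label{lem:chain}
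Fix $\px$ and $R,u>0$. Let $\pG$ be compact for $\|\cdot\|_n$, and let $Z$ be
almost surely continuous on it. With probability at least $1-e^{-u}$,
\[
 Z(G)-Z(G^*)\le64J(\delta)+16\delta\sqrt u+16\delta^2/R
 \qquad\text{for all }\delta\ge R\text{ and all }G\in\pG_n^*(\delta).
\]
\end{lemma}

\begin{proof}
All distances refer to $\|\cdot\|_n$. For $k\in\mathbb Z$ let $\rho_k=2^kR$.

\textbf{Nets.} Put $G_{k,1}=G^*$. Given $G_{k,1},\dots,G_{k,m-1}$, consider the
points of $\pG$ outside the open $\rho_k$-balls around them, and let $G_{k,m}$
be one that is closest to $G^*$. By compactness the minimum is attained, and
$\pG$ is covered after finitely many steps. Let $P_kG$ be the first centre whose
ball contains $G$. Then:
\begin{enumerate}[label=(\alph*)]
\item $\|G-P_kG\|_n<\rho_k$, and $P_kG$ is no farther from $G^*$ than $G$ is.
Indeed, $G$ was still uncovered when $P_kG$ was chosen.
\item If $G_{k,m}\in\pG_n^*(\delta)$, then
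$m\le N(\pG_n^*(\delta),\|\cdot\|_n,\rho_k/2)$. Indeed, the first $m$ centres
all lie in $\pG_n^*(\delta)$ and are at least $\rho_k$ apart.
\end{enumerate}

\textbf{Union bound.} By Lemma~\ref{lem:tail}, the inequalities
\begin{equation}\label{eq:link}
 Z(G_{k,m})-Z(P_{k+1}G_{k,m})\le8\rho_k\sqrt{4\log m+u+|k|}
\end{equation}
hold for all $k\in\mathbb Z$ and $m\ge2$, except with probability at most
$e^{-u}\sum_ke^{-|k|}\sum_{m\ge2}m^{-4}\le e^{-u}$. For $m=1$ the left side is
zero. From now on assume \eqref{eq:link}.

\textbf{Chain.} Let $\delta\ge R$ and $G\in\pG_n^*(\delta)$, and let $K\ge0$ be
the largest integer with $\rho_K\le\delta$. For $l<0$ put $G_l=P_lG$ and
$G_{k+1}=P_{k+1}G_k$ for $k\ge l$. (In this proof only, $G_k$ denotes a point of
the chain.) By (a), the chain stays in $\pG_n^*(\delta)$. Since
$\rho_{K+1}>\delta$, it reaches $G_{K+1}=G^*$. Add up \eqref{eq:link} along the
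chain, use (b), and let $l\to-\infty$. By continuity,
\[
 Z(G)-Z(G^*)\le8\sum_{k\le K}\rho_k
 \Big(2\sqrt{H(\pG_n^*(\delta),\|\cdot\|_n,\rho_k/2)}+\sqrt u+|k|\Big).
\]
The intervals $(\rho_k/4,\rho_k/2]$ are disjoint and $H$ is non-increasing in
the radius, so the first term contributes at most $64J(\delta)$. The second
contributes at most $16\delta\sqrt u$. For the third,
\[
 \sum_{k\le K}\rho_k|k|\le\rho_K\sum_{i\ge0}2^{-i}(K+i)=2\rho_K(K+1)
 \le2\rho_K2^K\le2\delta^2/R.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:norm}
Let the $x_i$ be i.i.d.\ with law $\gamma$, let $\|F\|_\infty\le F_\infty$, and
let $s>0$. Each of the events
\[
 \big\{\|F\|_n^2-\tfrac74\|F\|_\ltg^2\ge s\big\},\qquad
 \big\{\tfrac35\|F\|_\ltg^2-\|F\|_n^2\ge s\big\}
\]
has probability at most $e^{-ns/F_\infty^2}$.
\end{lemma}

\begin{proof}
Let $\xi_i=\|F(x_i)\|_\Y^2/F_\infty^2\in[0,1]$. By convexity,
$e^\xi\le1+\frac74\xi$ and $e^{-\xi}\le1-\frac35\xi$ on $[0,1]$. Hence
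$\exp\sum_i(\xi_i-\frac74\IE\xi_i)$ and $\exp\sum_i(\frac35\IE\xi_i-\xi_i)$ have
mean at most one. Apply Markov's inequality.
\end{proof}

\section{Proofs of Section \ref{sec:reg}}
\subsection{Proof of Theorem \ref{th:fixed} (ii)}\label{app:fixed}
Take $u=nR^2/(C_0\sigma)^2$. We show that $\Delta:=\|\hG-G_0\|_n<R$ on the event
of Lemma~\ref{lem:chain}. Suppose $\Delta\ge R$. Then
$\|G^*-G_0\|_n^2\le\Delta^2/2$, so $\hG\in\pG_n^*(2\Delta)$. Since
$2\Delta\ge\delta_n$, \eqref{eq:Psi} gives
$J(2\Delta)\le4\Delta^2\sqrt n/(C_0\sigma)$. Now $I_n(\hG)\le I_n(G^*)$,
\eqref{eq:risk} and the lemma yield
\[
 \frac{\Delta^2}2\le\frac{2\sigma}{\sqrt n}\big(Z(\hG)-Z(G^*)\big)
 \le\frac{2\sigma}{\sqrt n}\Big(64J(2\Delta)+32\Delta\sqrt u+\frac{64\Delta^2}R\Big)
 \le\frac{2(256+32+64)}{C_0}\Delta^2 .
\]
This is impossible, because $704/1500<1/2$.\qed

\subsection{Proof of Theorem \ref{th:main}}\label{app:random}
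Put $v=nR^2/(32F_\infty^2)$. If $\|\hG-G_0\|_\ltg\ge R$, then one of the
following three events occurs.

\emph{(1) $\|G^*-G_0\|_n>R/2$.} Since
$\frac74\|G^*-G_0\|_\ltg^2\le\frac7{32}R^2$, Lemma~\ref{lem:norm} with
$s=R^2/32$ bounds the probability by $e^{-v}$.

\emph{(2) $\|G^*-G_0\|_n\le R/2$ and $\|\hG-G_0\|_n\ge R/\sqrt2$.} Condition on
$\px$ and apply Theorem~\ref{th:fixed} (ii) with $R/\sqrt2$ in place of $R$. As
$C\ge\sqrt2C_0$, the probability is at most $\exp(-nR^2/(C^2\sigma^2))$.

\emph{(3) $\|\hG-G_0\|_n<R/\sqrt2$ and $\|\hG-G_0\|_\ltg\ge R$.} Pick one point
of $\pG$ from each ball of a minimal $\tilde\delta_n$-cover in
$\|\cdot\|_\infty$. By \eqref{eq:radii} there are at most
$\exp(n\tilde\delta_n^2/F_\infty^2)\le e^v$ such points. One of them, $G$,
satisfies $\|G-\hG\|_\infty\le2\tilde\delta_n\le R/100$. Almost surely all $x_i$
lie in $\supp\gamma$, and then
\[
 \tfrac35\|G-G_0\|_\ltg^2-\|G-G_0\|_n^2\ge\tfrac35(0.99R)^2-(0.72R)^2\ge R^2/16 .
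\]
By Lemma~\ref{lem:norm} and a union bound, the probability is at most
$e^ve^{-2v}=e^{-v}$.

Finally $v\ge C^2/32$, so $2e^{-v}\le e^{-v/2}\le\exp(-nR^2/(C^2F_\infty^2))$.
Adding the three bounds proves the theorem.\qed

\subsection{Proof of Corollary \ref{cor:mse}}
Integrate $\IP(\|\hG-G_0\|_\ltg^2\ge s)$ over $s>0$. Bound it by $1$ for
$s\le R_0^2$ and by Theorem~\ref{th:main} otherwise. The result is at most
$R_0^2+2C^2(\sigma^2+F_\infty^2)/n$, which implies the claim.\qed

\subsection{Existence and Measurability of the ERM}\label{app:exist}
We prove Theorem~\ref{th:fixed} (i) and its analogue under
Assumption~\ref{as:class}. First we construct the continuous version of $Z$ for
white noise. Let $\Pi_l$ project onto the span of the first $l$ vectors of an
orthonormal basis of $\Y$. Then $Z_l(G):=Z(\Pi_lG)$, written as a finite sum of
Gaussian coordinates, is continuous in $G$.

Fix $\px$. By compactness,
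$s_l:=1/l+\sup_{G\in\pG}\|(\mathrm{id}-\Pi_l)(G-G^*)\|_n\to0$. For $l'>l$, the
class $(\Pi_{l'}-\Pi_l)\pG$ lies within $s_l$ of the image of $G^*$, and its
covering numbers are at most those of $\pG$. Apply Lemma~\ref{lem:chain} to this
class and to $\pm Z_{l'}$, with $\delta=R=s_l$ and $u=1/s_l$. With probability
at least $1-2e^{-1/s_l}$,
\[
 \sup_{G\in\pG}|(Z_{l'}-Z_l)(G-G^*)|\le
 64\int_0^{s_l}\sqrt{H(\pG,\|\cdot\|_n,\rho)}\,d\rho+16\sqrt{s_l}+16s_l .
\]
The right side tends to zero, since $\pG=\pG_n^*(\delta)$ for large $\delta$ and
$J(\delta)<\infty$. Also $Z_l(G^*)$ converges in $L^2$. Thus $(Z_l)$ is Cauchy
in probability, uniformly on $\pG$. By dominated convergence the same holds for
random design. A subsequence therefore converges uniformly almost surely, and
its limit is a continuous version of $Z$.

Consequently, off a null set, $I_n$ is continuous in $G$ and measurable in the
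data: for white noise it is the uniform limit of the risks formed with
$\Pi_ly_i$ in place of $y_i$, along that subsequence. A real function that is
measurable in one variable and continuous in another, ranging over a compact
metric space, has a measurable minimizer in the latter
\cite[Theorem~18.19]{AliB}.\qed

\section{Neural Network Theory}
Let $L_k$ be the Legendre polynomial of degree $k$, normalized in
$L^2([-1,1],dy/2)$. Its $k$ roots lie in $(-1,1)$, its maximum modulus on
$[-1,1]$ is $\sqrt{2k+1}$, and its leading coefficient is
$\sqrt{2k+1}\binom{2k}k2^{-k}\le4^k$. For finitely supported
$\nu\in\IN_0^\IN$ put $|\nu|=\sum_i\nu_i$ and $L_\nu(y)=\prod_iL_{\nu_i}(y_i)$.
The $L_\nu$ form an orthonormal basis of $L^2(\pi)$.

\begin{lemma}\label{lem:net}
Let $A\ge1$, let $m\ge2$ be a power of two, and let $|\nu|\le m$. There is a
ReLU network $\tilde L_\nu$ in the variables $y_i$ with $\nu_i\ne0$ such that
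$\sup_U|L_\nu-\tilde L_\nu|\le2^{-Am}$. Its parameters lie in $[-4,4]$, its
hidden layers have $O(m^3)$ neurons each, and its size is $O(Am^7)$. Its depth
is $O(Am)$ and does not depend on $\nu$.
\end{lemma}

\begin{proof}
Let $f(x)=x(1-x)$ on $[0,1]$. Let $I$ and $S$ be piecewise linear with nodes
$i/m$, where $I(i/m)=f(i/m)$ and $S(i/m)=i\bmod2$. Comparing both sides on each
cell shows $f=I+m^{-2}f\circ S$. Iterating $d$ times, we find that
$\tilde f=\sum_{k=0}^{d-1}m^{-2k}I\circ S^{\circ k}$ satisfies
\[
 0\le\tilde f\le f\le\tfrac14,\qquad f-\tilde f\le\tfrac14m^{-2d}.
\]
Both $I$ and $S$ are linear combinations of the neurons $(x-i/m)_+$, $0\le i<m$,
with coefficients of modulus at most $2m$. Repeat each neuron $2m$ times, and
carry the partial sum in one more neuron. This realizes $\tilde f$ with depth
$d$, width $2m^2+1$ and parameters in $[-1,1]$.

We have $xy=4f(\frac{2+x-y}4)-4f(\frac{2+x+y}4)$. Replacing $f$ by $\tilde f$
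gives a network that maps $[-1,1]^2$ into $[-1,1]$ and multiplies with error at
most $m^{-2d}$. A binary tree of these networks multiplies $m$ numbers in
$[-1,1]$, with depth $d\log_2m$. All intermediate values lie in $[-1,1]$, so the
errors add, to at most $m^{1-2d}\le m^{-d}$. Where two levels of the tree are
joined, the factors $4$ and $\frac14$ cancel.

Finally, $L_\nu$ is a constant $\ell\in(0,8^m]$ times a product of $m$ factors,
each equal to $1$ or to $(y_i-\xi)/2$ with $|\xi|<1$. Feed these factors into
the tree and scale its output by $\ell8^{-m}$. Then double it $3m$ times, using
the two neurons $(\pm x)_+$ in each layer. The error is at most $8^mm^{-d}$, so
$d=\lceil(A+3)m/\log_2m\rceil$ suffices.
\end{proof}

\section{Proofs of Section \ref{sec:FN}}\label{app:FN}
\subsection{A Weighted Bound on the Legendre Coefficients}
Put $u_j(y)=\langle G_0(\Phi(y)),\tilde\eta_j\rangle$, $u=(u_j)_j$ and
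$c_{\nu,j}=\int u_jL_\nu\,d\pi$.

\begin{lemma}\label{lem:weights}
Let Assumption~\ref{as:hol} hold and let $1<\alpha<2r-1$. For small enough
$\epsilon>0$, put $\rho_i^2=\epsilon\theta_i^{-\alpha}$ and
$w_\nu=\prod_i(1+\rho_i^2)^{\nu_i}$. Then
\[
 \sum_{\nu,j}w_\nu\theta_j^{-2t}c_{\nu,j}^2\le C_{G_0}^2 .
\]
\end{lemma}

\begin{proof}
If $z$ is a finitely supported complex sequence with $|z_i|\le\rho_i$, then
$\|\Phi(z)\|^2\lesssim\epsilon\sum_i\theta_i^{2r-\alpha}\lesssim\epsilon$. The
set $\Phi(U)$ is compact. So for small $\epsilon$ we have $\Phi(y+z)\in O$ for
all such $z$ and all $y\in U$. Average the bound of Assumption~\ref{as:hol} over
the torus $|z_i|=\rho_i$, $i\le d$, with $z_i=0$ for $i>d$. Parseval's identity
for the Taylor series in $z$, followed by $d\to\infty$, gives
\begin{equation}\label{eq:parseval}
 \sum_{\mu,j}\theta_j^{-2t}\rho^{2\mu}
 \Big|\frac{\partial^\mu u_j(y)}{\mu!}\Big|^2\le C_{G_0}^2
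 \qquad\text{for all }y\in U.
\end{equation}

In one variable, the operator $(-1)^m\partial^m(1-y^2)^m\partial^m$ is symmetric
on $[-1,1]$ and does not raise the degree of a polynomial. Hence $L_k$ is an
eigenfunction. For $k\ge m$, the leading coefficient shows that the eigenvalue
is $(k+m)!/(k-m)!$. With $\omega_\mu=\prod_i(1-y_i^2)^{\mu_i}\le1$, integration
by parts gives, for $\nu\ge\mu$ and smooth $h$,
\[
 \int\partial^\mu h\;\partial^\mu L_\nu\;\omega_\mu\,d\pi
 =\frac{(\nu+\mu)!}{(\nu-\mu)!}\int hL_\nu\,d\pi .
\]
Taking $h=L_{\nu'}$ shows that the $\partial^\mu L_\nu$, $\nu\ge\mu$, are
orthogonal in $L^2(\omega_\mu d\pi)$ and gives their norms. Taking $h=u_j$,
Bessel's inequality yields
\[
 \int\Big|\frac{\partial^\mu u_j}{\mu!}\Big|^2d\pi
 \ge\sum_{\nu\ge\mu}\binom{\nu+\mu}\mu\binom\nu\mu c_{\nu,j}^2
 \ge\sum_{\nu\ge\mu}\binom\nu\mu c_{\nu,j}^2 .
\]
Integrate \eqref{eq:parseval} against $\pi$ and use
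$\sum_{\mu\le\nu}\binom\nu\mu\rho^{2\mu}=w_\nu$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:approx}}
Fix $1<\beta<\alpha<2r-1$ and $\zeta>0$, and put $v_\nu=w_\nu^{1/\beta}\ge1$.
The numbers $q_i=(1+\rho_i^2)^{-1/\beta}\lesssim\theta_i^{\alpha/\beta}$ are
summable, non-increasing and less than one. Hence
\[
 V:=\sum_\nu\frac{\sup_U|L_\nu|^2}{v_\nu}=\prod_i\sum_{k\ge0}(2k+1)q_i^k<\infty .
\]

\textbf{Step 1: truncation.} For $N=1$ take the zero network. For $N\ge2$ put
$K=N^{1/(1+2\zeta)}$ and
\[
 \Lambda=\{(\nu,j):v_\nu\le K\theta_j\},\qquad
 u_j^\Lambda=\sum_{\nu:(\nu,j)\in\Lambda}c_{\nu,j}L_\nu .
\]
Then $|\Lambda|\le\sum_{\nu,j}(K\theta_j/v_\nu)^{1+\zeta}\lesssim K^{1+\zeta}$.
On $\Lambda$ we have $|\nu|\lesssim\log N$, because $v_\nu\ge q_1^{-|\nu|}$. By
monotonicity of $(\theta_j)$ and $(q_i)$, if output $j$ occurs in $\Lambda$ then
$(0,j')\in\Lambda$ for all $j'\le j$. Likewise, if the variable $y_i$ occurs,
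then $(e_{i'},1)\in\Lambda$ for all $i'\le i$, where $e_{i'}$ is a unit
multi-index. So only the first $|\Lambda|$ inputs and outputs are involved.

Outside $\Lambda$ we have $v_\nu^b\theta_j^{-2t}\gtrsim K^{\min\{b,2t\}}$ for
$b\in\{\beta,\beta-1\}$. Lemma~\ref{lem:weights} and the Cauchy--Schwarz
inequality therefore give
\begin{align}
 \int\|u-u^\Lambda\|_{\ell^2}^2\,d\pi
 &=\sum_{(\nu,j)\notin\Lambda}c_{\nu,j}^2\lesssim K^{-\min\{\beta,2t\}},
 \label{eq:L2}\\
 \sup_U\|u-u^\Lambda\|_{\ell^2}^2
 &\le V\sum_{(\nu,j)\notin\Lambda}v_\nu c_{\nu,j}^2\lesssim K^{-\min\{\beta-1,2t\}}.
 \label{eq:sup}
\end{align}
The same use of Cauchy--Schwarz shows that the Legendre series of $u_j$
converges uniformly. Its sum equals $u_j$ everywhere, as \eqref{eq:sup}
requires, because both are continuous and $\pi$ has full support.

\textbf{Step 2: the network.} Choose a power of two $m\ge2$ with
$m\lesssim\log N$ that is at least $\log_2N$ and at least every $|\nu|$
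occurring in $\Lambda$. Apply Lemma~\ref{lem:net} with $A=r+1$. Place one copy
of $\tilde L_\nu$ for each $(\nu,j)\in\Lambda$ side by side, and let
$g_j=\sum_{\nu:(\nu,j)\in\Lambda}c_{\nu,j}\tilde L_\nu$. The $c_{\nu,j}$ are
bounded, so the parameters of $g$ are bounded independently of $N$. Its depth is
$\lesssim\log N$, its width and size are $\lesssim|\Lambda|m^7\lesssim N$, and
\[
 \sup_U\|g-u^\Lambda\|_{\ell^2}\lesssim|\Lambda|2^{-Am}\lesssim N^{-r}.
\]
Together with \eqref{eq:sup} and $\|u\|_{\ell^2}\le\theta_1^tC_{G_0}$, this
bounds $\sup_U\|g\|_{\ell^2}$ independently of $N$. Thus
$G=\mathcal D\circ g\circ\mathcal E$ belongs to $\pG^{\rm sp}(N)$ for suitable
constants.

For $a\in C_R^r$ we have $G(a)-G_0(a)=\mathcal D\big((g-u)(\mathcal E(a))\big)$
with $\mathcal E(a)\in U$. In the first case of the definition of $\kappa$,
$\mathcal E_\#\gamma=\pi$ and we use \eqref{eq:L2}. In the second we use
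\eqref{eq:sup}. Taking $\beta$ close to $2r-1$ and $\zeta$ small proves the
claim.\qed

\subsection{Proof of Lemma \ref{lem:entropy}}
There are $\lesssim\log(2N)$ possible depths, so it suffices to treat one depth
$L$. Pad every layer with zeros to width $p=\lceil C_pN\rceil$. The admissible
parameters then form a closed subset of $[-M,M]^P$, where $P=(L+1)(p^2+p)$. At
most $s\lesssim N^q\log(2N)$ of them are nonzero.

Put $Q=M(p+1)$. By induction on $k$, for inputs in $[-1,1]^p$ the entries of
layer $k$ are bounded by $Q^k$, and they move by at most $kQ^kh$ when each
parameter moves by at most $h$. The operator then moves by at most $\lambda h$
in $\|\cdot\|_\infty$, where $\lambda=\|\mathcal D\|\sqrt p\,(L+1)Q^{L+1}$. In
particular, $\pG$ is compact.

Choosing the positions and then the values of the nonzero parameters covers the
admissible set by at most $(P(1+2M/h))^s$ cubes of side $h$. Take
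$h=\delta/(2\lambda)$ and note that
$\log P+\log(e+\lambda)\lesssim\log^2(2N)$.\qed

\section{Proof of Corollary \ref{cor:darcy}}
Let $0<t<t_*$, and choose a non-integer $\lambda\in(0,r_0-d/2)$ with
$1+\lambda>t_0+td$. Then $H^{r_0}\subset C^\lambda$ and
$C^{1+\lambda}\subset H^{t_0+td}$ continuously. Let
$T(b)u=\Delta^{-1}\nabla\cdot(b\nabla u)$. By Schauder theory
\cite[Chapters~6 and 8]{GT}, $T$ is a bounded linear map from $C^\lambda$ to the
operators on the mean-zero subspace of $C^{1+\lambda}$, and $T(b)$ is invertible
when $b$ is strictly positive.

Inversion is holomorphic on the open set of invertible operators. Hence
$G_0(a)=-T(\bar a+a)^{-1}\Delta^{-1}f$ is holomorphic and bounded, with values
in $H^{t_0+td}$, on a complex neighbourhood of the compact set $C_R^r=\Phi(U)$.
This is Assumption~\ref{as:hol}. Apply \eqref{eq:tradeoff} with $t$ close to
$t_*$ and with a smaller $\tau$.\qed

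\end{document}
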